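\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OV}{\mathcal{OV}_{0}}
\newcommand{\Onu}{\mathcal{O}\nu_{0}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Approximation property]{Weighted holomorphic functions and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space $\OV(\Omega)$ of holomorphic functions which vanish at infinity with respect to a Nachbin family $\mathcal{V}$ has the approximation property for every open set $\Omega\subset\C$ and every $\mathcal{V}$. Hence, in one variable, the $\varepsilon$-product which linearises the vector-valued functions is a completed injective tensor product. This fails in several variables. For $d\geq 2$ the infinite dimensional weighted Banach spaces $\Onu(\C^{d})$ are, up to isomorphism, exactly the infinite dimensional closed subspaces of $c_{0}$. The construction also yields a counterexample to the projective description of weighted inductive limits with $o$-growth conditions.
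\end{abstract}
\maketitle

\section{Introduction}

Our subject is the step which follows the linearisation of a space of weighted vector-valued functions, namely the passage from the $\varepsilon$-product to the tensor product. Let $\Omega\subset\C^{d}$ be open, $\mathcal{V}$ a Nachbin family of weights on $\Omega$ and $E$ a locally convex Hausdorff space. We consider the space $\OV(\Omega,E)$ of holomorphic functions $f\colon\Omega\to E$ such that $\nu f$ vanishes at infinity for every $\nu\in\mathcal{V}$. Under mild assumptions the map
\[
S\colon\OV(\Omega)\varepsilon E\to\OV(\Omega,E),\quad u\longmapsto[z\mapsto u(\delta_{z})],
\]
is a topological isomorphism. This goes back to Bierstedt \cite{B1,B2}, and Kruse \cite{K1} gives a general framework for results of this type. The question we study is whether $\OV(\Omega)\otimes E$ is dense in these spaces for every $E$. In other words, does $\OV(\Omega)$ have the approximation property?

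The corresponding spaces of continuous functions are handled by partitions of unity, and in \cite{K2} Kruse treats differentiable functions under a cut-off condition on the weights. Neither tool preserves holomorphy, and the known results for holomorphic functions need additional structure such as nuclearity or symmetry. In \cite{BBG} Bierstedt, Bonet and Galbis use Ces\`aro means to obtain the approximation property for radial weights on balanced domains. For radial weights on the disc or the plane Lusky constructs bases \cite{L1} and shows that the spaces with $O$-growth conditions fall into only two isomorphism classes \cite{L2}. For an arbitrary continuous weight $\nu>0$ Bonet and Wolf \cite{BW}, extending a result of Kalton and Werner \cite{KW}, prove that $\Onu(\Omega)$ embeds into $c_{0}$. This does not decide the question, since $c_{0}$ has subspaces without the approximation property \cite{Davie}. We refer to the surveys \cite{B3,Bonet}. To the best of our knowledge, the question has remained open even for one continuous weight on the disc or the plane, and no counterexample was known in any dimension.

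We show that the answer depends on the dimension. For $d=1$ it is affirmative without any condition on the open set or on the weights. For $d\geq 2$ every infinite dimensional closed subspace of $c_{0}$ is isomorphic to some $\Onu(\C^{d})$, so the theorem of Bonet and Wolf is the only restriction there is.

The affirmative part is modelled on Vitushkin's scheme in rational approximation \cite{V}. This scheme also underlies the approximation property of the planar algebras $R(K)$ and $A(K)$, which is due to Eifler, Davie and Gamelin (see \cite{G}). Vitushkin cuts a function into local pieces and corrects the first Laurent coefficients of each piece. For a general weight his localisation operator need not even map the space into itself. We replace both steps by a single operation: we make the function vanish at four points, divide by these zeros, and average over the points.

The paper is organised as follows. After the preliminaries we construct these operators in the third section and prove our main Theorem \ref{thm:AP} on the approximation property in one variable. The fourth section contains the classification on $\C^{d}$ and counterexamples on balls and polydiscs (Theorem \ref{thm:universal}). In the fifth section we give applications to series representations, to functions on product sets and to the problem of projective description of Bierstedt, Meise and Summers \cite{BMS}.

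\section{Notation and Preliminaries}

All vector spaces are complex. We write $\B_{r}(z)$ for the open disc in $\C$ with centre $z$ and radius $r$, set $\B_{r}:=\B_{r}(0)$ and $\D:=\B_{1}$, and denote the area measure by $A$. By $E$ we denote a locally convex Hausdorff space (lcHs) with a directed fundamental system of seminorms $(p_{\alpha})_{\alpha\in\mathfrak{A}}$, and by $F\varepsilon E:=L_{e}(F_{\kappa}',E)$ Schwartz' $\varepsilon$-product.

A \emph{Nachbin family} on an open set $\Omega\subset\C^{d}$ is a set $\mathcal{V}$ of upper semicontinuous functions $\nu\colon\Omega\to[0,\infty)$ without a common zero such that any two members are dominated by a multiple of a third. We let $\OV(\Omega,E)$ be the space of holomorphic $f\colon\Omega\to E$ such that all functions $\nu\cdot(p_{\alpha}\circ f)$ vanish at infinity on $\Omega$, with the seminorms
\[
|f|_{\nu,\alpha}:=\sup_{z\in\Omega}\nu(z)p_{\alpha}(f(z)).
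\]
For $E=\C$ we write $\OV(\Omega)$ and $|f|_{\nu}$. A \emph{continuous weight} is a continuous function $\nu\colon\Omega\to(0,\infty)$. For $\mathcal{V}=\{\nu\}$ we obtain the Banach space $\Onu(\Omega)$.

The family $\mathcal{V}$ is \emph{locally bounded away from zero} if on each compact set some member has a positive infimum. In this case $\OV(\Omega)$ is complete, and for complete $E$ we have
\begin{equation}\label{eq:lin}
\OV(\Omega,E)\cong\OV(\Omega)\varepsilon E\quad\text{via }S.
\end{equation}
This follows from the same statement for continuous functions \cite[2.4 Theorem]{B2}, because weakly holomorphic functions with values in $E$ are holomorphic.

An lcHs has the \emph{approximation property} if its identity can be approximated uniformly on precompact sets by continuous operators of finite rank. A Banach space has the \emph{metric approximation property} if operators of norm at most one suffice. An operator $T\colon X\to Y$ between Banach spaces is \emph{$p$-summing} if there is $C>0$ with
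\[
\sum_{n}\|Tx_{n}\|^{p}\leq C\sup_{\|x'\|\leq 1}\sum_{n}|x'(x_{n})|^{p}
\]
for all finite families $(x_{n})$ in $X$. This property does not change if $Y$ is replaced by a closed subspace containing the range. We use the following classical facts.

\begin{enumerate}
\item[(F1)] The $p$-summing operators form an operator ideal. A product of two $3$-summing operators is $2$-summing, and a product of two $2$-summing operators is nuclear \cite[2.8, 2.22, 5.31]{DJT}.
\item[(F2)] If the dual of a Banach space $X$ is separable and has the approximation property, then $X'$ and $X$ have the metric approximation property \cite[\S16]{DF}.
\item[(F3)] Every infinite dimensional closed subspace $X$ of $c_{0}$ contains a complemented copy of $c_{0}$, so $X\cong X\oplus c_{0}$ \cite[2.a.2]{LT}. Some such $X$ fails the approximation property \cite{Davie}, \cite[2.d.6]{LT}.
\item[(F4)] If a sequence spans a dense subspace of an infinite dimensional Banach space, then there is a biorthogonal system $(b_{i},\varphi_{i})_{i\in\N}$ such that $(b_{i})$ has the same linear span and $(\varphi_{i})$ separates points. This is Markushevich's construction, see the proof of \cite[1.f.3]{LT}.
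\end{enumerate}

\section{The approximation property for weighted spaces in one variable}

Throughout this section $\Omega\subset\C$ is open and non-empty, $\mathcal{V}$ is a Nachbin family on $\Omega$ and $\F:=\OV(\Omega)$. The property of $\F$ which matters is that we may divide by zeros:
\begin{enumerate}
\item[(D)] If $f\in\F$, if $h$ is meromorphic on $\Omega$ and bounded outside a compact subset of $\Omega$, and if $fh$ has only removable singularities, then $fh\in\F$.
\end{enumerate}
We fix $\nu\in\mathcal{V}$ and let $X$ and $Y$ be the closures of $\nu\F$ and $\nu\,\mathcal{C}_{c}(\Omega)$ in $\ell^{\infty}(\Omega)$, whose norm we denote by $\|\cdot\|$. The first lemma is well known.

\begin{lem}\label{lem:Y}
The space $Y$ is separable, contains $X$ and is stable under multiplication by bounded continuous functions. Every element of $Y'$ is given by integration against a finite complex Borel measure on $\Omega$.
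\end{lem}
\begin{proof}
The first three claims follow from the local boundedness of $\nu$ and from multiplication by cut-off functions. The set $H:=\{(z,t)\mid 0\leq t\leq\nu(z)\}$ is closed in $\Omega\times\R$, and $\nu g\mapsto[(z,t)\mapsto tg(z)]$ is an isometry from $\nu\,\mathcal{C}_{c}(\Omega)$ into $\mathcal{C}_{0}(H)$. Hence a given functional is represented by a finite measure $\widetilde{\mu}$ on $H$. The image of $(t/\nu(z))\widetilde{\mu}$ under the projection onto $\Omega$, where $0/0:=0$, is the required measure.
\end{proof}

We need projections of small rank which depend measurably on a parameter.

\begin{lem}\label{lem:selection}
Let $q$ be a continuous seminorm on $X$, $M$ a measurable space and $(N_{a})_{a\in M}$ a family of subspaces of $X$ whose closures have codimension at most $4$. Suppose that $d_{a}(x):=\inf_{y\in N_{a}}q(x-y)$ is measurable in $a$ for every $x\in X$. Then there are operators
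\[
L_{a}x=\sum_{l=1}^{4}\lambda_{a,l}(x)h_{a,l},\quad x\in X,
\]
depending only on $N_{a}$, such that
\[
q(h_{a,l})\leq 1,\qquad|\lambda_{a,l}(x)|\leq 2q(x),\qquad d_{a}(x-L_{a}x)=0.
\]
The maps $a\mapsto\lambda_{a,l}(x)$ and $a\mapsto h_{a,l}\in X$ are measurable, and the latter take only countably many values.
\end{lem}
\begin{proof}
Fix a countable dense subset of $\{x\in X\mid q(x)<1\}$ and enumerate its tuples $(h_{1},\dots,h_{r})$ with $0\leq r\leq 4$. Call a tuple admissible for $a$ if
\[
\max_{l}|c_{l}|\leq 2d_{a}\Bigl(\sum_{l}c_{l}h_{l}\Bigr),\quad c\in\C^{r}.
\]
It suffices to test rational $c$, so this is a measurable condition on $a$. The normed space $X/\ker d_{a}$ has dimension at most $4$. Take an Auerbach basis of it, multiply it by $3/4$, lift it to $\{q<1\}$ and perturb slightly. This gives an admissible tuple which is a basis modulo $\ker d_{a}$.

Let $(h_{a,l})$ be the first admissible tuple of maximal length and $(\lambda_{a,l})$ its coordinate functionals modulo $\ker d_{a}$, both filled up with zeros. Then $|\lambda_{a,l}(x)|\leq 2d_{a}(x)\leq 2q(x)$. The coordinate vector of $x$ is the limit as $n\to\infty$ of the first rational $c$ with $d_{a}(x-\sum_{l}c_{l}h_{a,l})<1/n$, and is therefore measurable.
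\end{proof}

The next proposition is our substitute for multiplication by a cut-off function.

\begin{prop}[localisation]\label{prop:local}
Let $m$ be a M\"obius transformation and $\theta\in\mathcal{C}^{1}_{c}(\B_{2})$. Set $\phi:=\theta\circ m$ and $\kappa:=(1+|m|)^{-1}$, both with value $0$ at the pole of $m$. Then there is a linear map $R\colon X\to X$ such that
\begin{enumerate}
\item[(i)] $|Rx(z)|\leq C\kappa(z)^{3}\|\kappa x\|$ for all $x\in X$ and $z\in\Omega$,
\item[(ii)] $x\mapsto\phi x-Rx$ is $3$-summing from $X$ to $\ell^{\infty}(\Omega)$.
\end{enumerate}
The constant $C$ depends only on an upper bound for $|\overline{\partial}\theta|$.
\end{prop}
\begin{proof}
Fix, once and for all, $\widetilde{\theta}\in\mathcal{C}^{1}_{c}(\B_{3})$ with $\widetilde{\theta}=1$ on $\B_{2}$. Define the measures
\[
\sigma_{1}:=\tfrac{1}{\pi}\overline{\partial}\theta\dd A,\qquad
\sigma_{2}=\sigma_{3}=\sigma_{4}:=\tfrac{1}{\pi}\overline{\partial}\widetilde{\theta}\dd A,\qquad
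\sigma:=\sigma_{1}\otimes\dots\otimes\sigma_{4}.
\]
The last one is concentrated on the set $M$ of $a\in\B_{3}^{4}$ with distinct coordinates. Let $k(z,a):=\prod_{j=1}^{4}(m(z)-a_{j})^{-1}$. The Cauchy--Pompeiu formula and $\theta\widetilde{\theta}^{3}=\theta$ give
\begin{equation}\label{eq:pompeiu}
\int_{M}k(z,a)\dd\sigma(a)=\phi(z).
\end{equation}
Since the $\sigma_{j}$ have bounded densities supported in $\B_{3}$, we also have
\begin{equation}\label{eq:kernel}
\Bigl(\int|m(z)-w|^{-s}\dd|\sigma_{j}|(w)\Bigr)^{1/s}\leq C\kappa(z),\quad s\in\{1,3/2\}.
\end{equation}
At the pole of $m$ all kernels below vanish, and we read their quotients by $\kappa$ as $0$.

\emph{Definition of $R$.} Let $q(x):=\|\kappa x\|$. For $J\subset\{1,\dots,4\}$ let $M_{J}$ be the Borel set of $a\in M$ such that $a_{j}\in m(\Omega)$ exactly for $j\in J$. For $a\in M_{J}$ put
\[
N_{a}:=\{\nu f\mid f\in\F,\ f(m^{-1}(a_{j}))=0\text{ for all }j\in J\}.
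\]
Its closure has codimension at most $4$ in $X$. If $f$ is as in this definition and $b\in M_{J}$, then by (D)
\[
f_{b}:=f\prod_{j\in J}\frac{m-b_{j}}{m-a_{j}}=f\prod_{j\in J}\Bigl(1+\frac{a_{j}-b_{j}}{m-a_{j}}\Bigr)
\]
satisfies $\nu f_{b}\in N_{b}$. Expanding the last product shows that $\nu f_{b}\to\nu f$ as $b\to a$. Hence $a\mapsto d_{a}(x)$ is upper semicontinuous on each $M_{J}$, and Lemma \ref{lem:selection} applies. We set
\[
Rx(z):=\int_{M}(x-L_{a}x)(z)\,k(z,a)\dd\sigma(a).
\]
The integrand is jointly Borel measurable in $(z,a)$, and $\kappa|x-L_{a}x|\leq 9q(x)$. So (i) follows from \eqref{eq:kernel} with $s=1$. By \eqref{eq:pompeiu},
\[
(\phi x-Rx)(z)=\sum_{l=1}^{4}\int_{M}\lambda_{a,l}(x)h_{a,l}(z)k(z,a)\dd\sigma(a).
\]
Using $\kappa|h_{a,l}|\leq 1$, H\"older's inequality and \eqref{eq:kernel} with $s=3/2$, we get
\[
\|\phi x-Rx\|^{3}\leq C\sum_{l=1}^{4}\int_{M}|\lambda_{a,l}(x)|^{3}\dd|\sigma|(a).
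\]
As $\|\lambda_{a,l}\|_{X'}\leq 2$ and $|\sigma|$ is finite, this proves (ii). It remains to show that $Rx\in X$.

\emph{$Rx$ belongs to $Y$.} For $\eta>0$ replace each factor $1/\zeta$ of $k$, where $\zeta=m(z)-a_{j}$, by $\overline{\zeta}/(|\zeta|^{2}+\eta)$, and call the resulting integral $R_{\eta}x$. The new factors are bounded continuous functions of $z$ and depend continuously on $a_{j}$ in the supremum norm. Their moduli are at most $1/|\zeta|$ and at most $C_{\eta}\kappa(z)$. Thus the integrand is a bounded measurable $Y$-valued function of $a$, and $R_{\eta}x\in Y$ as a Bochner integral. We have
\[
\int_{\C}\Bigl|\frac{1}{\zeta}-\frac{\overline{\zeta}}{|\zeta|^{2}+\eta}\Bigr|\dd A(\zeta)=\pi^{2}\sqrt{\eta}.
\]
Exchanging one factor at a time and applying \eqref{eq:kernel} to the other three, we obtain $\|Rx-R_{\eta}x\|\leq C\sqrt{\eta}\,q(x)$. Hence $Rx\in Y$.

\emph{$Rx$ belongs to $X$.} By Lemma \ref{lem:Y} and the Hahn--Banach theorem it suffices to show that $\int Rx\dd\mu=0$ for every finite measure $\mu$ annihilating $X$. We treat the contribution of each $M_{J}$ separately. On $M_{J}$ the operator $L_{a}$ depends only on $a_{J}:=(a_{j})_{j\in J}$. Integrating out the other coordinates turns $k$ into
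\[
k_{J}(z,a_{J}):=g_{J}(z)\prod_{j\in J}\frac{1}{m(z)-a_{j}},\qquad
g_{J}(z):=\prod_{j\notin J}\int_{\C\setminus m(\Omega)}\frac{\mathrm{d}\sigma_{j}(w)}{m(z)-w},
\]
and $g_{J}$ is bounded and holomorphic on $\Omega$. By \eqref{eq:kernel} and Tonelli's theorem, $k_{J}(\cdot,a_{J})/\kappa$ is $|\mu|$-integrable for almost every $a_{J}$ with respect to $\bigotimes_{j\in J}|\sigma_{j}|$. Also, for almost every $a_{J}$ none of the points $m^{-1}(a_{j})$, $j\in J$, is an atom of $\mu$. For such $a_{J}$ the functional
\[
y\longmapsto\int_{\Omega}y(z)k_{J}(z,a_{J})\dd\mu(z)
\]
is $q$-continuous on $X$. It vanishes on $N_{a}$, because $fk_{J}(\cdot,a_{J})\in\F$ by (D) whenever $f\in\F$ has the prescribed zeros. Since $d_{a}(x-L_{a}x)=0$, it vanishes at $x-L_{a}x$ as well. Fubini's theorem finishes the proof.
\end{proof}

The exponent $3$ in (i) is summable over a planar lattice. This allows us to add up the local operators with a bound which is independent of the mesh.

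\begin{thm}\label{thm:AP}
Let $\Omega\subset\C$ be open.
\begin{enumerate}
\item[a)] $\OV(\Omega)$ has the approximation property for every Nachbin family $\mathcal{V}$. More precisely, let $\nu\in\mathcal{V}$, $\varepsilon>0$ and let $W\subset\OV(\Omega)$ be precompact for $|\cdot|_{\nu}$. Then there are finitely many $g_{j}\in\OV(\Omega)$ and $|\cdot|_{\nu}$-continuous functionals $\lambda_{j}$ such that $Pf:=\sum_{j}\lambda_{j}(f)g_{j}$ satisfies
\[
\sup_{f\in W}|f-Pf|_{\nu}<\varepsilon\quad\text{and}\quad|Pf|_{\nu}\leq C|f|_{\nu},\quad f\in\OV(\Omega),
\]
where $C$ is an absolute constant.
\item[b)] For every continuous weight $\nu$ the space $\Onu(\Omega)$ and its dual have the metric approximation property.
\end{enumerate}
\end{thm}
\begin{proof}
In this proof $C$ denotes absolute constants.

a) Let $G:=\Z+i\Z$. Fix $\psi,\chi\in\mathcal{C}^{1}_{c}(\B_{2})$ with $\sum_{n\in G}\psi(\cdot-n)=1$ and $\chi=1$ on $\D$. For $0<\tau\leq 1$ consider the partition of unity and the M\"obius transformations
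\begin{align*}
\phi_{n}(z)&:=\psi(z/\tau-n)\chi(\tau z),& m_{n}(z)&:=z/\tau-n,\quad n\in G,\\
\phi_{\infty}(z)&:=1-\chi(\tau z),& m_{\infty}(z)&:=1/(\tau z).
\end{align*}
We keep only the finitely many $n\in G\cup\{\infty\}$ with $\phi_{n}\neq 0$. The functions $\phi_{n}\circ m_{n}^{-1}$ belong to $\mathcal{C}^{1}_{c}(\B_{2})$, and their derivatives are bounded independently of $n$ and $\tau$. Let $R_{n}$ be the operators from Proposition \ref{prop:local}. The corresponding functions
\[
\kappa_{n}(z)=\frac{\tau}{\tau+|z-\tau n|},\qquad\kappa_{\infty}(z)=\frac{\tau|z|}{1+\tau|z|}
\]
satisfy, for every $\rho>0$,
\begin{equation}\label{eq:lattice}
\sum_{n}\kappa_{n}(z)^{3}\leq C,\qquad\sum_{n\in G,\,|z-\tau n|\geq\rho}\kappa_{n}(z)^{3}\leq C\tau/\rho.
\end{equation}

Let $F\subset\F$ be a non-empty finite set with $|f|_{\nu}\leq 1$ for $f\in F$. If $n\in G$ and $\tau n\in\Omega$, choose $f_{n}\in F$ with maximal $|f_{n}(\tau n)|$. For all other $n$ let $f_{n}:=0$. By the Hahn--Banach theorem there is a continuous operator $Q_{n}$ on $X$ of rank at most one with $\|\kappa_{n}Q_{n}x\|\leq\|\kappa_{n}x\|$ and $\kappa_{n}Q_{n}(\nu f_{n})=\kappa_{n}\nu f_{n}$. We define $T\colon X\to X$ by
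\[
T:=\id-\sum_{n}R_{n}(\id-Q_{n})=\sum_{n}\bigl(\phi_{n}Q_{n}+(\phi_{n}-R_{n})(\id-Q_{n})\bigr).
\]
The second formula and Proposition \ref{prop:local} (ii) show that $T$ is $3$-summing. Hence $T^{4}$ is nuclear by (F1). The first formula and Proposition \ref{prop:local} (i) give
\begin{equation}\label{eq:error}
|x(z)-Tx(z)|\leq C\sum_{n}\kappa_{n}(z)^{3}\inf_{c\in\C}\|\kappa_{n}(x-c\nu f_{n})\|.
\end{equation}
In particular, $\|T\|\leq C$ by \eqref{eq:lattice}.

Let $\eta>0$. Choose a non-empty compact set $K\subset\Omega$ with $\nu|f|\leq\eta$ outside $K$ for all $f\in F$. Then choose $\rho>0$ such that
\[
z'\in\Omega\quad\text{and}\quad\nu(z)|f(z)-f(z')|\leq\eta\qquad\text{for }z\in K,\ |z-z'|\leq\rho,\ f\in F.
\]
Let $f\in F$ and $n\in G$. If $\tau n\in\Omega$, there is $c$ with $|c|\leq 1$ such that $g:=f-cf_{n}$ vanishes at $\tau n$. Otherwise let $g:=f$. We have $\nu(z)|g(z)|\leq 2\eta$ if $z\notin K$, and also if $z\in K$ and $|z-\tau n|\leq\rho$. At the remaining points $\kappa_{n}\nu|g|\leq 2\tau/\rho$. Furthermore, $\|\kappa_{\infty}\nu f\|\leq\max(\eta,\tau\max_{K}|z|)$. For all small $\tau$ we conclude from \eqref{eq:lattice} and \eqref{eq:error} that $\|x-Tx\|\leq C\eta$ for $x\in\nu F$, and hence that $\|x-T^{4}x\|\leq C\eta$.

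The nuclear operator $T^{4}$ is a norm limit of finite rank operators with values in the dense subspace $\nu\F$ of $X$. This proves a) for finite $W$. The uniform bound extends it to precompact $W$.

b) Now $X=\nu\F$ is isometric to $\Onu(\Omega)$. The map $z\mapsto\delta_{z}\in X'$ is bounded, and it is norm continuous by Montel's theorem. By Lemma \ref{lem:Y} every element of $X'$ is a Bochner integral $\int\delta_{z}\dd\mu(z)$. So the point evaluations span a dense subspace of $X'$, and $X'$ is separable.

The construction above yields a bounded sequence $(T_{k})$, with meshes $\tau_{k}\to 0$, which converges pointwise to $\id_{X}$. Fix $z\in\Omega$ and $\rho>0$ with $D:=\overline{\B_{2\rho}(z)}\subset\Omega$. If $|z-\tau_{k}n|<\rho$, then $\|\kappa_{n}x\|\leq\sup_{D}|x|+\tau_{k}\|x\|/\rho$. Thus \eqref{eq:lattice} and \eqref{eq:error} imply
\[
|x(z)-T_{k}x(z)|\leq C\sup_{D}|x|+C\tau_{k}(\rho^{-1}+|z|)\|x\|,\quad x\in X.
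\]
The unit ball of $X$ is precompact for the seminorm $\sup_{D}|\cdot|$. Applying the estimate to the differences from the members of a finite net, we get $T_{k}^{t}\delta_{z}\to\delta_{z}$ in norm. Therefore $T_{k}^{t}$, and with it the nuclear operators $(T_{k}^{4})^{t}$, converge pointwise to $\id_{X'}$. So $X'$ has the approximation property, and (F2) applies.
\end{proof}

\begin{cor}\label{cor:tensor}
Let $\Omega\subset\C$ be open, $\mathcal{V}$ a Nachbin family and $E$ an lcHs. Then $\OV(\Omega)\otimes E$ is dense in $\OV(\Omega,E)$. If $E$ is complete and $\mathcal{V}$ is locally bounded away from zero, then
\[
\OV(\Omega,E)\cong\OV(\Omega)\varepsilon E\cong\OV(\Omega)\widehat{\otimes}_{\varepsilon}E.
\]
\end{cor}
\begin{proof}
Let $f\in\OV(\Omega,E)$, $\nu\in\mathcal{V}$, $\alpha\in\mathfrak{A}$ and $\varepsilon>0$. The set
\[
W:=\{e'\circ f\mid e'\in E',\ |e'|\leq p_{\alpha}\}
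\]
is bounded and equicontinuous on compact sets, and $\nu W$ vanishes uniformly at infinity. So $W$ is precompact for $|\cdot|_{\nu}$. Take $P$ from Theorem \ref{thm:AP} a). By the bipolar theorem each $\lambda_{j}$ is a pointwise limit of functionals in a fixed multiple of the absolutely convex hull of $\{\nu(z)\delta_{z}\mid z\in\Omega\}$, and this convergence is uniform on $W$. Hence we may assume that $Ph=\sum_{j}h(z_{j})g_{j}$. Then
\begin{equation}\label{eq:vector}
\Bigl|f-\sum_{j}f(z_{j})g_{j}\Bigr|_{\nu,\alpha}=\sup_{h\in W}|h-Ph|_{\nu},
\end{equation}
which is less than $\varepsilon$. The second claim follows from \eqref{eq:lin}, since the $\varepsilon$-product of complete spaces is complete and induces the injective topology on their tensor product.
\end{proof}

\section{The spaces $\Onu(\Omega)$ and subspaces of $c_{0}$}

In two variables a weight can impose an essentially arbitrary system of linear equations. The values of a homogeneous polynomial of degree $k$ on $k+2$ lines through the origin satisfy exactly one linear relation, and by rescaling the values we may prescribe its coefficients as long as they are non-zero. A large weight at a suitable point of such a line passes a value on from degree $k$ to degree $k+1$. We first show that every subspace of $c_{0}$ can be described by these two kinds of conditions.

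Let $(I_{k})_{k\in\N_{0}}$ be subsets of $\N$ with $|I_{k}|=k+2$ such that each $n$ lies in only finitely many of them, and set $\Gamma:=\{(k,n)\mid k\in\N_{0},\,n\in I_{k}\}$. Given $c_{k,n}\in\C$ and $0<\eta_{k}\leq 1$, define for $y\in c_{0}(\Gamma)$
\[
\Lambda y:=\Bigl(\frac{1}{\eta_{k}}\sum_{n\in I_{k}}c_{k,n}y_{k,n}\Bigr)_{k\in\N_{0}},\qquad
\Delta y:=\Bigl(\frac{y_{k,n}-y_{k+1,n}}{\eta_{k}}\Bigr)_{k\in\N_{0},\,n\in I_{k}\cap I_{k+1}}.
\]
Let $\widetilde{Z}$ be the Banach space of all $y\in c_{0}(\Gamma)$ for which $\Lambda y$ and $\Delta y$ are null families, with the norm $\max(\|y\|_{\infty},\|\Lambda y\|_{\infty},\|\Delta y\|_{\infty})$. Let $Z:=\{y\in\widetilde{Z}\mid\Lambda y=0\}$.

\begin{lem}\label{lem:normal}
Let $X$ be an infinite dimensional closed subspace of $c_{0}$. Then these data can be chosen such that all $c_{k,n}$ are non-zero, $Z\cong X$, and $Z$ is complemented in $\widetilde{Z}$.
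\end{lem}
\begin{proof}
We call a family of functionals \emph{minimal} if it admits biorthogonal vectors.

\emph{Step 1.} Passing to $X\oplus\{0\}\subset c_{0}\oplus c_{0}$, we may assume that $c_{0}/X$ is infinite dimensional. Apply (F4) to the classes of the unit vectors $e_{n}$. We obtain a biorthogonal system $(b_{i},\varphi_{i})$ in $c_{0}\times c_{0}'$ such that $X=\bigcap_{i}\ker\varphi_{i}$ and, for each $n$, $\varphi_{i}(e_{n})=0$ for almost all $i$. We normalise it so that $\|\varphi_{i}\|\leq 2^{-i}$. On $c_{0}(\N\sqcup\N^{2})$ consider the functionals
\[
(x,s)\longmapsto s_{i,n}-s_{i,n-1}-\varphi_{i}(e_{n})x_{n},\quad i,n\in\N,\quad s_{i,0}:=0.
\]
Each involves finitely many variables, and each variable occurs in finitely many of them. On their common kernel $s_{i,n}=\sum_{l\leq n}\varphi_{i}(e_{l})x_{l}$, which tends to $\varphi_{i}(x)$. So $(x,s)\mapsto x$ maps this kernel isometrically onto $X$. The family is minimal. Indeed, a vector biorthogonal to the functional with index $(i,n)$ is given by $x:=-b_{i}$ and these partial sums, with $1$ added to $s_{i,l}$ for all $l\geq n$.

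\emph{Step 2.} Enumerate these functionals and the variables. We regard the $p$-th variable as occurring in the $p$-th functional, possibly with coefficient $0$. Choose $k_{1}<k_{2}<\dots$ such that at most $k_{p}$ variables occur in the first $p$ functionals. Let $\ell_{k_{p}}$ be the $p$-th functional. For every other $k\in\N_{0}$ introduce a new variable and let $\ell_{k}$ be its coordinate functional.

At most $k+1$ variables occur both in some $\ell_{j}$ with $j\leq k$ and in some $\ell_{j}$ with $j\geq k$. Let $I_{k}$ consist of them and of enough further new variables, used only for this $k$, to make $|I_{k}|=k+2$. We label all variables by $\N$. For each variable $n$ the set $\{k\mid n\in I_{k}\}$ is a non-empty finite interval. The family $(\ell_{k})$ is minimal, and its common kernel is isomorphic to $X\oplus c_{0}\cong X$ by (F3).

\emph{Step 3.} For the moment let $c_{k,n}$, $n\in I_{k}$, be the coefficients of $\ell_{k}$. On $c_{0}(\Gamma)$ consider the sums $\sum_{n}c_{k,n}y_{k,n}$ and the differences $y_{k,n}-y_{k+1,n}$. The common kernel of the differences is the space $c_{0}$ of Step 2. Hence the common kernel of all these functionals is isomorphic to $X$, and Step 2 provides biorthogonal vectors $v_{k}$ for the sums. For the difference with index $(k,n)$ we obtain a biorthogonal vector $v_{k,n}$ from the characteristic function of $\{(j,n)\in\Gamma\mid j\leq k\}$ by subtracting a finite combination of the $v_{j}$.

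Choose $\eta_{k}\in(0,1]$ with $\sum_{k}\eta_{k}(\|v_{k}\|_{\infty}+\sum_{n}\|v_{k,n}\|_{\infty})<\infty$. Then
\[
(a,b)\longmapsto\sum_{k}\eta_{k}\Bigl(a_{k}v_{k}+\sum_{n}b_{k,n}v_{k,n}\Bigr)
\]
is a continuous right inverse of $(\Lambda,\Delta)\colon\widetilde{Z}\to c_{0}\oplus c_{0}$. So $\Lambda$ has a continuous right inverse $V$, and $\ker\Lambda\cong X\oplus c_{0}\cong X$.

Finally, replace the vanishing $c_{k,n}$ by non-zero numbers so small that the new operator $\Lambda_{1}$ differs from $\Lambda$ by an operator $c_{0}(\Gamma)\to c_{0}$ of norm less than $1/\|V\|$. This leaves $\widetilde{Z}$ unchanged up to an equivalent norm, and $\Lambda_{1}V$ is invertible. Therefore $\ker\Lambda_{1}$ and $\ker\Lambda$ are both topological complements of the range of $V$, and so they are isomorphic.
\end{proof}

As in the theory of radial weights \cite{L2}, we work with monomials which dominate each other on successive circles. We write $\mathcal{M}_{r}(g)$ for the mean value of a function $g$ on the circle $|t|=r$.

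\begin{lem}\label{lem:monomials}
\begin{enumerate}
\item[a)] Let $C_{k},\varepsilon_{k}>0$ for $k\in\N_{0}$ and $\varrho\in\{1,\infty\}$. There are radii $0<r_{0}<r_{1}<\dots$ tending to $\varrho$ and non-zero monomials $B_{k}$ of strictly increasing degrees such that
\begin{equation}\label{eq:dominate}
\begin{aligned}
\sum_{j<k}C_{j}|B_{j}(t)|&\leq\varepsilon_{k}|B_{k}(t)|,\quad|t|\geq r_{k},\\
\sum_{j>k}C_{j}|B_{j}(t)|&\leq\varepsilon_{k}|B_{k}(t)|,\quad|t|\leq r_{k}.
\end{aligned}
\end{equation}
If $\varrho=1$, the radii may be prescribed. If $\varrho=\infty$, we may take $\deg B_{k}=k$.
\item[b)] Let $0<r<r'$ and $0<\beta\leq 1/2$. Let $u$ be a monomial with $|u|\leq\beta$ on $|t|=r$ and $|u|\geq 1/\beta$ on $|t|=r'$. If $g$ is holomorphic near $\{r\leq|t|\leq r'\}$, then
\[
|\mathcal{M}_{r}(g)+\mathcal{M}_{r'}(g/u)|\leq\max_{u(t)=1}|g(t)|+2\beta\Bigl(\max_{|t|=r}|g|+\max_{|t|=r'}|g/u|\Bigr).
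\]
\end{enumerate}
\end{lem}
\begin{proof}
a) Set $B_{0}:=1$, $B_{k+1}(t):=B_{k}(t)(t/\sqrt{r_{k}r_{k+1}})^{m_{k}}$ with $m_{k}\in\N$, and $\vartheta_{k}:=(r_{k}/r_{k+1})^{m_{k}/2}$. Then $|B_{j}|\leq\vartheta_{k-1}|B_{k}|$ for $j<k$ and $|t|\geq r_{k}$, and $|B_{j}|\leq\vartheta_{j-1}|B_{k}|$ for $j>k$ and $|t|\leq r_{k}$. So it suffices that
\[
\vartheta_{j-1}\leq 2^{-j}\min(\varepsilon_{0},\dots,\varepsilon_{j})/(C_{0}+\dots+C_{j}),\quad j\in\N.
\]
For $\varrho=1$ take large $m_{k}$. For $\varrho=\infty$ take $m_{k}=1$ and rapidly increasing radii.

b) Averaging $g$ over the rotations which leave $u$ invariant gives a Laurent series $\sum_{j\in\Z}g_{j}u^{j}$ with $g_{0}=\mathcal{M}_{r}(g)$ and $g_{1}=\mathcal{M}_{r'}(g/u)$. The sum $\sum_{j}g_{j}$ is the mean of $g$ over $\{u=1\}$. Cauchy's estimates give $|g_{-j}|\leq\beta^{j}\max_{|t|=r}|g|$ and $|g_{1+j}|\leq\beta^{j}\max_{|t|=r'}|g/u|$ for $j\geq 1$, and the claim follows.
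\end{proof}

The next lemma allows us to prescribe a weight only on the sets where it matters.

\begin{lem}\label{lem:weights}
Let $\Omega\subset\C^{d}$ be open and $\mathcal{B}$ a locally bounded set of holomorphic functions on $\Omega$. Let $(\Sigma_{k})$ be a locally finite sequence of compact subsets of $\Omega$ and $\omega_{k}\colon\Sigma_{k}\to(0,\infty)$ continuous. Then there are $0\leq\nu_{k}\in\mathcal{C}_{c}(\Omega)$, with locally finite supports contained in prescribed neighbourhoods of the $\Sigma_{k}$, such that
\[
\nu_{k}\geq\omega_{k}\text{ on }\Sigma_{k},\qquad|f|_{\nu_{k}}\leq\max_{\Sigma_{k}}\omega_{k}|f|+2^{-k},\quad f\in\mathcal{B}.
\]
Further, there is a continuous weight $\nu_{\ast}$ such that $\nu_{\ast}\sup_{f\in\mathcal{B}}|f|$ is at most $1$ and vanishes at infinity.
\end{lem}
\begin{proof}
The set $\mathcal{B}$ is locally equicontinuous. So we can take
\[
\nu_{k}(z):=\max_{\zeta\in\Sigma_{k}}\omega_{k}(\zeta)\max(0,1-|z-\zeta|/\rho_{k})
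\]
with sufficiently small $\rho_{k}>0$, and $\nu_{\ast}:=\psi/(1+\sup_{f\in\mathcal{B}}|f|)$ with $\psi\in\mathcal{C}_{0}(\Omega)$, $0<\psi\leq 1$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $d\geq 2$ and let $X$ be an infinite dimensional Banach space.
\begin{enumerate}
\item[a)] There is a continuous weight $\nu$ on $\C^{d}$ with $\Onu(\C^{d})\cong X$ if and only if $X$ is isomorphic to a subspace of $c_{0}$.
\item[b)] Let $\Omega$ be open with $\D\times\{0\}\subset\Omega\subset\D^{d}$. If $X$ is isomorphic to a subspace of $c_{0}$, then $X$ is isomorphic to a complemented subspace of $\Onu(\Omega)$ for some continuous weight $\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in a) is the theorem of Bonet and Wolf \cite{BW}. For sufficiency we may assume that $d=2$, because by Liouville's theorem the weight $\nu(z)(1+|z'|)^{-1/2}$ on $\C^{2}\times\C^{d-2}$ defines the same space as $\nu$ on $\C^{2}$. We treat both parts together and take the data of Lemma \ref{lem:normal}.

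In case a) let $\Omega:=\C^{2}$, $\varrho:=\infty$, $\iota(t,w):=(t,tw)$ and $s_{k}:=1/2$. In case b) let $\varrho:=1$ and $\iota(t,w):=(t,w,0,\dots,0)$, fix radii $r_{k}\nearrow 1$, and choose $0<s_{k}<1$ such that $\iota(t,w)\in\Omega$ for $|t|\leq r_{k+1}$ and $|w|\leq s_{k}$.

\emph{The functions.} Choose a decreasing sequence with $0<\beta_{k}\leq 2^{-k-1}\eta_{k}$ and distinct $\alpha_{n}\in\C$ such that
\begin{equation}\label{eq:nodes}
|\alpha_{n}|\leq\beta_{k}s_{k}\Bigl(1+\sum_{l\in I_{k}}|c_{k,l}|\Bigr)^{-1}\quad\text{whenever }n\in I_{k}.
\end{equation}
These are finitely many conditions on each $\alpha_{n}$. For $y\in\ell^{\infty}(\Gamma)$ set
\[
P_{k}(w):=\prod_{n\in I_{k}}(w-\alpha_{n}),\quad\gamma_{k,n}:=c_{k,n}P_{k}'(\alpha_{n})\neq 0,\quad
p_{k}^{y}(w):=P_{k}(w)\sum_{n\in I_{k}}\frac{c_{k,n}y_{k,n}}{w-\alpha_{n}}.
\]
Then $p_{k}^{y}$ is the polynomial of degree at most $k+1$ with $p_{k}^{y}(\alpha_{n})=\gamma_{k,n}y_{k,n}$ for $n\in I_{k}$. Its degree is at most $k$ if and only if $\sum_{n}c_{k,n}y_{k,n}=0$. Choose $C_{k}$ with $|p_{k}^{y}(w)|\leq C_{k}\|y\|_{\infty}$ for all $y$ and $|w|\leq 1$. In particular, $|\gamma_{k,n}|\leq C_{k}$. We apply Lemma \ref{lem:monomials} a) with
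\[
\varepsilon_{k}:=\beta_{k}\min\Bigl(\min_{n\in I_{k}}|\gamma_{k,n}|,\min_{|w|=s_{k}}|P_{k}(w)|\Bigr).
\]
For $y\in Z$ define
\[
Uy(z):=\sum_{k}B_{k}(z_{1})p_{k}^{y}(z_{2}/z_{1})\ \text{ in a)},\qquad
Uy(z):=\sum_{k}B_{k}(z_{1})p_{k}^{y}(z_{2})\ \text{ in b)}.
\]
In a) the $k$-th term is a homogeneous polynomial of degree $k$. By the maximum principle its modulus is at most $C_{k}|B_{k}(\max(|z_{1}|,|z_{2}|))|\,\|y\|_{\infty}$. Thus in both cases \eqref{eq:dominate} shows that $\mathcal{B}:=\{Uy\mid y\in Z,\,\|y\|_{\infty}\leq 1\}$ is a locally bounded set of holomorphic functions on $\Omega$, and
\begin{equation}\label{eq:U}
Uy(\iota(t,w))=\sum_{k}B_{k}(t)p_{k}^{y}(w).
\end{equation}

\emph{The weight.} For $n\in I_{k}\cap I_{k+1}$ consider the monomial
\[
u_{k,n}:=-\frac{\gamma_{k+1,n}B_{k+1}}{\gamma_{k,n}B_{k}}.
\]
By \eqref{eq:dominate} we have $|u_{k,n}|\leq\beta_{k}$ on $|t|=r_{k}$ and $|u_{k,n}|\geq 1/\beta_{k}$ on $|t|=r_{k+1}$. So the solutions of $u_{k,n}(t)=1$ lie between these circles. Let $\Sigma_{k}$ be the image under $\iota$ of the union of the following disjoint sets, and define $\omega_{k}(\iota(t,w))$ by the last column:
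\[
\begin{array}{lll}
\text{(I)}&|t|=r_{k},\ w=\alpha_{n},\ n\in I_{k},&\quad 1/|\gamma_{k,n}B_{k}(t)|,\\[3pt]
\text{(II)}&u_{k,n}(t)=1,\ w=\alpha_{n},\ n\in I_{k}\cap I_{k+1},&\quad 1/(\eta_{k}|\gamma_{k,n}B_{k}(t)|),\\[3pt]
\text{(III)}&|t|=r_{k},\ |w|=s_{k},&\quad s_{k}/(\eta_{k}|B_{k}(t)P_{k}(w)|).
\end{array}
\]
Since $|z_{1}|\geq r_{k}$ on $\Sigma_{k}$, Lemma \ref{lem:weights} applies. We obtain the continuous weight $\nu:=\max(\nu_{\ast},\sup_{k}\nu_{k})$.

\emph{$U$ maps $Z$ continuously into $\Onu(\Omega)$.} Let $y\in Z$ with $\|y\|_{\infty}\leq 1$. In \eqref{eq:U} we keep the $k$-th term on (I) and (III), and the terms $k$ and $k+1$ on (II). By \eqref{eq:dominate} and the choice of $\varepsilon_{k}$ and $\varepsilon_{k+1}$, the other terms contribute at most $2\beta_{k}/\eta_{k}\leq 2^{-k}$ to $\omega_{k}|Uy|$. Here we use that $|\gamma_{k,n}B_{k}|=|\gamma_{k+1,n}B_{k+1}|$ on (II). The terms we kept contribute $|y_{k,n}|$ on (I) and $|(\Delta y)_{k,n}|$ on (II). On (III), by $\Lambda y=0$ and \eqref{eq:nodes}, the contribution is
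\[
\frac{s_{k}}{\eta_{k}}\Bigl|\sum_{n\in I_{k}}c_{k,n}y_{k,n}\Bigl(\frac{1}{w-\alpha_{n}}-\frac{1}{w}\Bigr)\Bigr|\leq\frac{2\beta_{k}}{\eta_{k}}\leq 2^{-k}.
\]
Altogether,
\[
|Uy|_{\nu_{k}}\leq\max_{n}|y_{k,n}|+\max_{n}|(\Delta y)_{k,n}|+3\cdot 2^{-k},
\]
and this tends to $0$. Together with the properties of $\nu_{\ast}$ this proves the claim.

\emph{A left inverse.} Let $f\in\Onu(\Omega)$. The numbers $\mu_{k}:=\max_{\Sigma_{k}}\omega_{k}|f|$ are at most $|f|_{\nu}$ and tend to $0$. Define $Qf:=y$ by
\[
y_{k,n}:=\mathcal{M}_{r_{k}}(g_{k,n}),\qquad g_{k,n}(t):=\frac{f(\iota(t,\alpha_{n}))}{\gamma_{k,n}B_{k}(t)}.
\]
From (I) we get $|y_{k,n}|\leq\mu_{k}$. As $g_{k,n}/u_{k,n}=-g_{k+1,n}$, Lemma \ref{lem:monomials} b) with (I) and (II) yields
\[
|y_{k,n}-y_{k+1,n}|\leq\eta_{k}\mu_{k}+2\beta_{k}(\mu_{k}+\mu_{k+1})\leq\eta_{k}(2\mu_{k}+\mu_{k+1}).
\]
By the residue theorem we have for $|t|=r_{k}$
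\[
\sum_{n\in I_{k}}c_{k,n}g_{k,n}(t)=\frac{1}{2\pi i}\int_{|w|=s_{k}}\frac{f(\iota(t,w))}{B_{k}(t)P_{k}(w)}\dd w,
\]
so (III) gives $|(\Lambda y)_{k}|\leq\mu_{k}$. Hence $Q\colon\Onu(\Omega)\to\widetilde{Z}$ is continuous. The $B_{k}$ have distinct degrees, so $QUy=y$ for $y\in Z$ by \eqref{eq:U}. Composing $Q$ with a projection of $\widetilde{Z}$ onto $Z$ gives a continuous left inverse of $U$. This proves b).

In case a) let $f=\sum_{k}f_{k}$ be the expansion into homogeneous polynomials and $y=Qf$. Then $f_{k}(1,\alpha_{n})=B_{k}(1)\gamma_{k,n}y_{k,n}$ for all $n\in I_{k}$, and therefore $f_{k}(1,\cdot)=B_{k}(1)p_{k}^{y}$. The left-hand side has degree at most $k$. Thus $y\in Z$ and $Uy=f$, so $U$ is an isomorphism of $Z\cong X$ onto $\Onu(\C^{2})$.
\end{proof}

\begin{cor}
Let $d\geq 2$ and let $\Omega$ be $\C^{d}$ or the open unit ball of a norm on $\C^{d}$. Then there is a continuous weight $\nu$ on $\Omega$ such that $\Onu(\Omega)$ fails the approximation property.
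\end{cor}
\begin{proof}
In the coordinates of an Auerbach basis a unit ball satisfies the assumption of Theorem \ref{thm:universal} b). The approximation property passes to complemented subspaces, so the claim follows from (F3).
\end{proof}

\section{Time for examples}

We begin with series representations. In \cite{K3} they are lifted to vector-valued functions from a Schauder basis of the scalar space. We do not know whether $\Onu(\Omega)$ has a basis for every continuous weight on a planar open set. An expansion without uniqueness of the coefficients, however, always exists.

\begin{exa}
Let $\nu$ be a continuous weight on a non-empty open set $\Omega\subset\C$. There are points $z_{n}\in\Omega$, not necessarily distinct, and $g_{n}\in\Onu(\Omega)$ such that
\[
f=\sum_{n=1}^{\infty}f(z_{n})g_{n}\quad\text{in }\Onu(\Omega,E)
\]
for every lcHs $E$ and every $f\in\Onu(\Omega,E)$.
\end{exa}
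\begin{proof}
By Theorem \ref{thm:AP} b) and its proof there are finite sums $P_{k}$ of operators of the form $f\mapsto f(z)g$ which converge pointwise to the identity of $\Onu(\Omega)$. Let $P_{0}:=0$. Following Pe{\l}czy\'nski \cite{P}, we divide the summands of $P_{k}-P_{k-1}$ by a large integer $N_{k}$ and list them $N_{k}$ times over. Every partial sum which ends in the $k$-th group then has distance at most $1/k$ from a convex combination of $P_{k-1}$ and $P_{k}$. So the partial sums converge to the identity uniformly on precompact sets, and \eqref{eq:vector} applies.
\end{proof}

Next we consider product weights $\nu(z,w):=\nu_{1}(z)\nu_{2}(w)$, where $\nu_{j}$ is a continuous weight on an open set $\Omega_{j}\subset\C^{d_{j}}$. We write $X_{j}:=\mathcal{O}(\nu_{j})_{0}(\Omega_{j})$. The identity $\mathcal{C}_{0}(\Omega_{1}\times\Omega_{2})=\mathcal{C}_{0}(\Omega_{1},\mathcal{C}_{0}(\Omega_{2}))$, Morera's theorem and \eqref{eq:lin} give Bierstedt's slice product formula
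\[
\Onu(\Omega_{1}\times\Omega_{2})\cong\mathcal{O}(\nu_{1})_{0}(\Omega_{1},X_{2})\cong X_{1}\varepsilon X_{2}.
\]

\begin{exa}
\begin{enumerate}
\item[a)] If $d_{1}=1$, then $\Onu(\Omega_{1}\times\Omega_{2})\cong X_{1}\widehat{\otimes}_{\varepsilon}X_{2}$.
\item[b)] There are continuous weights $\nu_{1},\nu_{2}$ on $\C^{2}$ such that $X_{1}\otimes X_{2}$ is not dense in $\Onu(\C^{4})$.
\end{enumerate}
\end{exa}
\begin{proof}
Part a) is Corollary \ref{cor:tensor} with $E=X_{2}$. For b) let $X\subset c_{0}$ be a closed subspace without the approximation property. Every compact subset of $X$ lies in the closed convex hull of a null sequence. So there is a null sequence $(x_{n})$ on which $\id_{X}$ cannot be approximated uniformly by finite rank operators. Let $Y\subset c_{0}$ be the closure of the range of $u\colon X'\to c_{0}$, $u(x'):=(x'(x_{n}))_{n}$. Then $u\in X\varepsilon Y$, and
\[
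\Bigl\|u-\sum_{j}\xi_{j}\otimes u(x_{j}')\Bigr\|=\sup_{n}\Bigl\|x_{n}-\sum_{j}x_{j}'(x_{n})\xi_{j}\Bigr\|
\]
for finitely many $\xi_{j}\in X$ and $x_{j}'\in X'$. Hence $u$ is not in the closure of $X\otimes Y$. In particular, $Y$ is infinite dimensional. Now apply Theorem \ref{thm:universal} a) to $X$ and $Y$.
\end{proof}

Our last example concerns inductive limits. Let $(w_{j})_{j\in\N}$ be a decreasing sequence of continuous weights on $\Omega$. The problem of projective description \cite{BMS} asks whether the topology of $\operatorname{ind}_{j}\mathcal{O}(w_{j})_{0}(\Omega)$ is given by the seminorms $|\cdot|_{\overline{w}}$, where $\overline{w}=\inf_{j}A_{j}w_{j}$ and $A_{j}>0$. For continuous functions the analogous statement is true \cite{BMS}. For holomorphic functions with $O$-growth conditions there are counterexamples by Bonet and Taskinen \cite{BT} and by Bonet and Vogt \cite{BV}. As far as we know, none has been given for the $o$-growth conditions considered here (cf.\ \cite{B3}). We obtain one by combining the lemmas of the preceding section with a matrix of K\"othe--Grothendieck type.

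\begin{exa}
Let $\Omega=\D$ or $\Omega=\C$. There is a decreasing sequence $(w_{j})$ of continuous weights on $\Omega$ such that the topology of $\operatorname{ind}_{j}\mathcal{O}(w_{j})_{0}(\Omega)$ is strictly finer than the one given by the seminorms $|\cdot|_{\overline{w}}$.
\end{exa}
\begin{proof}
Consider the countable set of tuples $\sigma=(n_{1},\dots,n_{m})$ of positive integers with $m=n_{1}$. Split $\N_{0}$ into intervals $K_{\sigma}$ with $|K_{\sigma}|=m$. If $k$ is the $l$-th element of $K_{\sigma}$, set $a(k):=1/n_{l}$, and
\[
a_{j}(k):=1\ \text{ for }j\leq l,\qquad a_{j}(k):=a(k)\ \text{ for }j>l.
\]
Choose a decreasing sequence with $0<\beta_{k}\leq 4^{-k-1}\min(a(k),a(k+1))$. Take $r_{k}$ and $B_{k}$ from Lemma \ref{lem:monomials} a) with $C_{k}=1$ and $\varepsilon_{k}=\beta_{k}$, where $\varrho$ is the radius of $\Omega$. The polynomials $f_{\sigma}:=\sum_{k\in K_{\sigma}}B_{k}$ tend to $0$ locally uniformly as $\sigma$ leaves every finite set.

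We apply Lemma \ref{lem:weights} twice with $\mathcal{B}:=\{f_{\sigma}\}_{\sigma}$. The circles $|t|=r_{k}$ with $\omega_{k}:=1/|B_{k}|$ give functions $\nu_{k}$. If $k$ and $k+1$ lie in the same interval, the set $\{B_{k+1}/B_{k}=-1\}$ with $\omega_{k}:=2^{k}/|B_{k}|$ gives a function $\nu_{k}'$. Otherwise $\nu_{k}':=0$. We choose all supports pairwise disjoint. We also decrease $\nu_{\ast}$ so that $\nu_{\ast}|f_{\sigma}|\leq a(k)$ on $\supp\nu_{k}$ for all $k$ and $\sigma$. Set
\[
w_{j}:=\max\bigl(\nu_{\ast},\ \sup_{k}a_{j}(k)\nu_{k},\ \sup_{k}\nu_{k}'\bigr).
\]

Let $y_{k}(f):=\mathcal{M}_{r_{k}}(f/B_{k})$. Then $|y_{k}(f)|\leq|f|_{w_{j}}/a_{j}(k)$. If $k$ and $k+1$ lie in the same interval, Lemma \ref{lem:monomials} b) gives
\[
|y_{k}(f)-y_{k+1}(f)|\leq 2^{1-k}|f|_{w_{j}}.
\]
Every $K_{\sigma}$ contains some $k$ with $a_{j}(k)\geq 1/j$, namely its last element if $j\leq m$ and its first element otherwise. Hence
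\[
p(f):=\sup_{k}|y_{k}(f)|\leq(j+4)|f|_{w_{j}},\quad j\in\N.
\]
So $p$ is a continuous seminorm on the inductive limit, and $p(f_{\sigma})=1$ for all $\sigma$.

From \eqref{eq:dominate} and Lemma \ref{lem:weights} we get
\[
|f_{\sigma}|_{\nu_{k}}\leq 3\ \ (k\in K_{\sigma}),\qquad
|f_{\sigma}|_{\nu_{k}}\leq 2^{1-k}\ \ (k\notin K_{\sigma}),\qquad
|f_{\sigma}|_{\nu_{k}'}\leq 2^{1-k}\ \ (k\in\N_{0}).
\]
Thus $f_{\sigma}\in\mathcal{O}(w_{1})_{0}(\Omega)$. Combined with the locally uniform convergence, these estimates also show that the supremum $e_{\sigma}$ of $w_{1}|f_{\sigma}|$ outside $\bigcup_{k\in K_{\sigma}}\supp\nu_{k}$ tends to $0$ as $\sigma$ leaves every finite set.

Now let $\overline{w}=\inf_{j}A_{j}w_{j}$. For $N\in\N$ choose $\sigma_{N}=(n_{1},\dots,n_{m})$ with $m=n_{1}$ and $n_{l}\geq N\max(1,A_{l+1})$ for all $l$. If $k$ is the $l$-th element of $K_{\sigma_{N}}$, then on $\supp\nu_{k}$
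\[
\overline{w}|f_{\sigma_{N}}|\leq A_{l+1}w_{l+1}|f_{\sigma_{N}}|\leq 3A_{l+1}/n_{l}\leq 3/N.
\]
We conclude that $|f_{\sigma_{N}}|_{\overline{w}}\leq\max(3/N,A_{1}e_{\sigma_{N}})\to 0$. The seminorms $|\cdot|_{\overline{w}}$ form a directed system, so $p$ is not continuous for the topology they define.
\end{proof}

\end{document}
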